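\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\def\qed{{\hfill $\Diamond$}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\title{Minimal classes and the unit of a cohomological field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Every Cohomological Field Theory (CohFT) is shown to extend to a CohFT with unit once two vectors are added to the state space. As a consequence, a short proof is obtained of the theorem of Pandharipande and Zvonkine which realizes minimal classes on the moduli spaces of curves as values of CohFTs with unit. No parity condition is needed if there is at least one marking.
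\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

\subsection{Moduli of curves}

For $2g-2+n>0$, we write $\oM_{g,n}$ for the moduli space of stable $n$-pointed curves of genus $g$. Cohomology is taken with complex coefficients. Three kinds of maps will be used:
\begin{gather*}
p_i:\oM_{g,n}\to\oM_{g,n-1}\,,\qquad q:\oM_{g-1,n+2}\to\oM_{g,n}\,,\\
r:\oM_{g_1,n_1+1}\times\oM_{g_2,n_2+1}\to\oM_{g_1+g_2,\,n_1+n_2}\,.
\end{gather*}
The map $p_i$ forgets the $i$th marking and stabilizes, $q$ glues the last two markings, and $r$ glues the last marking of the first curve to the first marking of the second, see \cite{Kn}. The surviving markings always keep their order.

\subsection{Cohomological field theories}

The notion of a CohFT is due to Kontsevich and Manin \cite{KM}. We follow the conventions of \cite{PZ}.

Let $V=V_0\oplus V_1$ be a $\Z_2$-graded complex vector space of finite dimension, and let $\eta$ be an even, nondegenerate, graded-symmetric bilinear form on $V$. In a homogeneous basis $\{e_j\}$, let $(\eta^{jk})$ be the inverse of the matrix $(\eta(e_j,e_k))$. For all $w\in V$, we then have
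\begin{equation}\label{inverse}
\sum_{j,k}\eta(w,e_j)\,\eta^{jk}\,e_k\;=\;w\;=\;\sum_{j,k}e_j\,\eta^{jk}\,\eta(e_k,w)\,.
\end{equation}
Consider even (parity preserving) linear maps
$$\Omega_{g,n}:V^{\otimes n}\to H^*(\oM_{g,n})\,,\qquad 2g-2+n>0\,,$$
and the following axioms.

\begin{enumerate}
\item[(i)] $\Omega_{g,n}$ is $S_n$-equivariant, where $S_n$ acts on $V^{\otimes n}$ by the graded sign rule and on $\oM_{g,n}$ by relabeling.

\item[(ii)] For all $v_1,\ldots,v_n\in V$ and all maps $q$ and $r$ to $\oM_{g,n}$,
\begin{equation}\label{axq}
q^*\Omega_{g,n}(v_1,\ldots,v_n)=\sum_{j,k}\eta^{jk}\,\Omega_{g-1,n+2}(v_1,\ldots,v_n,e_j,e_k)\,,
\end{equation}
\begin{multline}\label{axr}
r^*\Omega_{g,n}(v_1,\ldots,v_n)=\\
\sum_{j,k}\eta^{jk}\,\Omega_{g_1,n_1+1}(v_1,\ldots,v_{n_1},e_j)\otimes\Omega_{g_2,n_2+1}(e_k,v_{n_1+1},\ldots,v_n)\,.
\end{multline}

\item[(iii)] A distinguished vector $\one\in V_0$ satisfies $\Omega_{0,3}(v_1,v_2,\one)=\eta(v_1,v_2)$ and
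$$\Omega_{g,n+1}(v_1,\ldots,v_n,\one)=p_{n+1}^*\Omega_{g,n}(v_1,\ldots,v_n)\,.$$
\end{enumerate}

\begin{definition}
The collection $\Omega$ is a {\em CohFT} with state space $V$ if (i) and (ii) hold, and a {\em CohFT with unit} if (iii) holds as well. The {\em values} of $\Omega$ are the classes in the images of the maps $\Omega_{g,n}$.
\end{definition}

\subsection{Minimal classes}

\begin{definition}
A cohomology class on $\oM_{h,m}$ is {\em minimal} if it pulls back to zero under all the maps $q$ and $r$, for every distribution of the markings.
\end{definition}

Our goal is a short proof of the following result.

\begin{theorem}\label{main}
Let $\gamma\in H^*(\oM_{h,m})$ be a minimal class, either even or odd. If $m=0$, assume that $\gamma$ is even. Then $\gamma$ is a value of a CohFT with unit $\Omega^\gamma$ whose state space has dimension $2m+2$.
\end{theorem}

Under the {\em parity condition} $\deg\gamma\equiv m \bmod 2$, Theorem \ref{main} is the main result of Pandharipande and Zvonkine \cite[Section 0.4]{PZ}, who also remark that the condition can be dropped for even $\gamma$. Our proof treats all the cases together, including odd $\gamma$ with even $m>0$. The assumption for $m=0$ is necessary, since $\Omega_{h,0}$ is even by definition.

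The application given in \cite{PZ} concerns tautological cohomology. The discriminant modular form determines a nonzero class $\phi\in H^{11,0}(\oM_{1,11})$, see \cite[Section 2]{FP}. The domains of $q$ and $r$ have dimension $10$ and so carry no nonzero holomorphic $11$-forms. Hence $\phi$ is minimal. Tautological classes have even degree, so $\phi$ is not tautological.

\begin{corollary}[Pandharipande--Zvonkine]
There exists a CohFT with unit which has a non-tautological value.
\end{corollary}

\subsection{Constructions}

The proof in \cite{PZ} starts from the Frobenius algebra of a genus $m$ surface. The associated topological field theory is evaluated in all genera and then corrected by pull-backs of $\gamma$. To verify \eqref{axr}, four families of mixed terms are matched with the boundary divisors which dominate $\oM_{h,m}$ under a forgetful map. Dotsenko, Shadrin, Vaintrob, and Vallette \cite{DSVV} later recovered the construction from the deformation theory of morphisms of modular operads and extended it to other graded Frobenius algebras. There too, a topological field theory is corrected, and the sum is shown to solve a master equation.

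We instead treat the class and the unit separately. If no unit is required, $\gamma$ defines a CohFT all by itself: every gluing equation reads $0=0$. The unit is then supplied by a general statement in which minimality plays no role.

\begin{proposition}\label{unit}
Let $\Lambda$ be any CohFT with state space $U$. There is a CohFT with unit $\Omega$ with state space $U\oplus\C^2$ whose restriction to $U$ is $\Lambda$.
\end{proposition}

Proposition \ref{unit} is proven by forgetting unit insertions one at a time. The argument requires no Frobenius algebra, no topological field theory, no enumeration of mixed terms, and no comparison of signs.

The state space of $\Omega^\gamma$, and the idea of supporting $\gamma$ on an isotropic subspace, are taken from \cite{PZ}. Proposition \ref{unit} is an analogue of the classical adjunction of a unit to an algebra. In genus $0$, it amounts to replacing a solution $F(t)$ of the WDVV equations by
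$$F(t)+\tfrac12\,x\,\eta(t,t)+\tfrac12\,x^2y\,,$$
a potential in the well-known normal form of \cite[Lecture 1]{Du}. Viewing $\eta$ as an unstable $2$-point correlator is also standard. We do not know a reference for Proposition \ref{unit} in all genera.

\section{Construction of $\Omega^\gamma$}

\subsection{A CohFT without unit}\label{nounit}

Let $\gamma$ be as in Theorem \ref{main}. Let $U$ have basis $b_1,\ldots,b_m,c_1,\ldots,c_m$. Choose parities for the $b_i$ whose sum is the parity of $\gamma$. The hypothesis of Theorem \ref{main} permits such a choice, and under the parity condition we take all the $b_i$ odd. Give $c_i$ the parity of $b_i$. Let $\eta$ be the graded-symmetric form with
$$\eta(b_i,c_j)=\delta_{ij}\,,\qquad \eta(b_i,b_j)=\eta(c_i,c_j)=0\,.$$
We set
$$\Lambda^\gamma_{h,m}(b_1,\ldots,b_m)=\gamma$$
and extend to the reorderings of $(b_1,\ldots,b_m)$ by axiom (i). No conflict arises, since $S_m$ permutes the reorderings freely. On every other tuple of basis vectors, and for every other $(g,n)$, we set $\Lambda^\gamma_{g,n}=0$.

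The left sides of \eqref{axq} and \eqref{axr} vanish for $\Lambda^\gamma$ because all its values are minimal. The right sides vanish because $\eta^{jk}\neq0$ forces one of $e_j,e_k$ to be some $c_i$. So $\Lambda^\gamma$ is a CohFT with value $\gamma$, and Theorem \ref{main} follows from Proposition \ref{unit}, which we now prove.

\subsection{Adjoining the unit}

Let $\Lambda$ be a CohFT on $(U,\eta)$. Define
$$V=U\oplus\C\one\oplus\C d\,,\qquad \eta(\one,d)=1\,,\qquad \eta(\one,\one)=\eta(d,d)=0\,,$$
where $\one$ and $d$ are even and orthogonal to $U$. Our basis $\{e_j\}$ of $V$ consists of $\one$, $d$, and a homogeneous basis of $U$.

Extend the maps $\Lambda_{g,\ell}$ to $U\oplus\C d$ by letting them vanish whenever $d$ is inserted. For the four unstable pairs $(g,\ell)$, let $\oM_{g,\ell}$ be a point and define, for $v,w\in U\oplus\C d$,
\begin{equation}\label{unstable}
\begin{gathered}
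\Lambda_{0,0}=\eta(\one,\one)\,,\qquad \Lambda_{0,1}(v)=\eta(v,\one)\,,\qquad \Lambda_{0,2}(v,w)=\eta(v,w)\,,\\
\Lambda_{1,0}=\sum_{j,k}\eta^{jk}\,\eta(e_j,e_k)\,.
\end{gathered}
\end{equation}
Since $d$ is orthogonal to $U\oplus\C d$, we have
\begin{equation}\label{dzero}
\Lambda_{g,\ell}(\ldots,d,\ldots)=0\qquad\text{unless }(g,\ell)=(0,1)\,.
\end{equation}

\begin{definition}\label{omega}
Let $2g-2+n>0$. Given basis vectors $v_1,\ldots,v_n$ of $V$, let $i_1<\cdots<i_\ell$ be the indices with $v_i\neq\one$, and let $\pi:\oM_{g,n}\to\oM_{g,\ell}$ forget all the other markings. We define
$$\Omega_{g,n}(v_1,\ldots,v_n)=\pi^*\Lambda_{g,\ell}(v_{i_1},\ldots,v_{i_\ell})\,.$$
\end{definition}

The restriction of $\Omega$ to $U$ is $\Lambda$. Because $\one$ is even, $\Omega$ inherits evenness and axiom (i) from the maps $\Lambda_{g,\ell}$. The first equation of axiom (iii) is the first line of \eqref{unstable}. The second holds because a composition of forgetful maps is a forgetful map.

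\subsection{CohFT axiom (ii)}

We prove \eqref{axq} and \eqref{axr} for basis vectors $v_1,\ldots,v_n$ by induction on the number of $v_i$ equal to $\one$.

\medskip
\noindent{\em Suppose no $v_i$ equals $\one$.}
The bi-vector $\sum\eta^{jk}e_j\otimes e_k$ of $V$ is that of $U$ plus
$$\one\otimes d+d\otimes\one\,.$$
In \eqref{axq}, the two new terms are pull-backs of $\Lambda_{g-1,n+1}(v_1,\ldots,v_n,d)$. In \eqref{axr}, each has a factor $\Lambda_{g_1,n_1+1}(\ldots,d)$ or $\Lambda_{g_2,n_2+1}(d,\ldots)$. None of these is of type $(0,1)$, since $(g,n)\neq(1,0)$ and the pairs $(g_1,n_1+1)$, $(g_2,n_2+1)$ are stable. So the new terms vanish by \eqref{dzero}. The equation which remains is axiom (ii) for $\Lambda$ if all the $v_i$ lie in $U$, and is $0=0$ if some $v_i$ equals $d$.

\medskip
\noindent{\em Suppose $v_i=\one$.}
Let $M$ be the factor of the domain of $q$ or $r$ which carries the $i$th marking. Then $M$ also carries a marking to be glued. So, unless $M=\oM_{0,3}$, the $i$th marking can be forgotten on $M$ without leaving the stable range. Forgetting it before or after gluing yields the same stable curve, since gluing does not change the special points on the normalization. By (i) and (iii), the equation to be proven is therefore the pull-back of the same equation with $v_i$ omitted, which holds by induction.

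We are left with $M=\oM_{0,3}$.
\begin{enumerate}
\item[$\bullet$] For $q$, we have $(g,n)=(1,1)$, and \eqref{axq} is the definition of $\Lambda_{1,0}$.

\item[$\bullet$] For $r$, the domain is $\oM_{g,n-1}$ and $p_i\circ r$ is the identity. The left side of \eqref{axr} is thus
$$\Omega_{g,n-1}(v_1,\ldots,v_{i-1},v_{i+1},\ldots,v_n)\,.$$
Let $w$ be the insertion at the other unglued marking of $M$. On the right side, $M$ contributes $\eta(w,e_j)$ if it is the first factor and $\eta(e_k,w)$ if it is the second. By \eqref{inverse}, the sum over $j$ and $k$ inserts $w$ at the glued marking of the other factor, which gives the same class.
\end{enumerate}
Proposition \ref{unit} is proven. Taking $\Lambda=\Lambda^\gamma$, we obtain the CohFT with unit $\Omega^\gamma$ of Theorem \ref{main}. \qed

\begin{remark}
{\em Under the parity condition, $\Omega^\gamma$ is exactly the canonical theory of \cite{PZ}, where $\one$ is denoted by $a$. Indeed, up to reordering, the nonzero evaluations in Definition \ref{omega} are pull-backs of
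$$\Lambda_{0,1}(d)=1\,,\qquad\Lambda_{0,2}(b_i,c_i)=1\,,\qquad\Lambda_{1,0}=2-2m\,,$$
and $\Lambda_{h,m}(b_1,\ldots,b_m)=\gamma$. The first three give the topological field theory of \cite[Section 1.3]{PZ}, and the last gives the correction of \cite[Section 1.4]{PZ}.}
\end{remark}

\begin{remark}
{\em Many minimal classes can be realized at once. Let $B$ be any $\Z_2$-graded vector space of finite dimension. For every stable $(g,n)$, choose an even $S_n$-equivariant map from $B^{\otimes n}$ to the space of minimal classes on $\oM_{g,n}$. Extended by zero to $U=B\oplus B^*$, these maps form a CohFT, since both sides of \eqref{axq} and \eqref{axr} vanish as in Section \ref{nounit}. By Proposition \ref{unit}, they are all restrictions of a single CohFT with unit.}
\end{remark}

\end{document}
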